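# Dimensions of Moment Varieties for Mixtures of Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandr, Kileel and Sturmfels used an integer program to bound the dimension of the variety of order $d$ moments of mixtures of $r$ product distributions on $\mathbb R^n$. They conjectured that the bound is exact for $d\ge3$. We prove this, simultaneously for all $r$, for all but finitely many pairs $(n,d)$. The dimension is given by a closed formula.

## 1. Introduction

Let a random vector in $\mathbb R^n$ be drawn from a mixture of $r$ distributions, each with independent coordinates. Its moments of order $d$ are indexed by the set $\Omega=\{\alpha\in\mathbb N^n:|\alpha|=d\}$, of size $N=\binom{n+d-1}{d}$. After absorbing the mixture weights, they are the sums
$$\sum_{j=1}^r\mu^{(j)}_{1\alpha_1}\cdots\mu^{(j)}_{n\alpha_n},\qquad\text{where }\mu^{(j)}_{k0}=1 .$$
These parametrize the $r$th secant variety $\sigma_r(\mathcal M_{n,d})\subset\mathbb P^{N-1}$ of a toric variety $\mathcal M_{n,d}$. We study its dimension. Set
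$$\Omega_m=\Omega\cap[0,m]^n,\qquad h_m=|\Omega_m|,\qquad \rho=\max_{m\ge1}\frac{h_m}{nm}.$$

Alexandr, Kileel and Sturmfels [3, Theorem 25] proved that $\dim\sigma_r(\mathcal M_{n,d})+1$ is at most the maximum of $c_1+\dots+c_d$ over integers $0\le c_i\le nr$ with
$$\sum_{i\in S}c_i\le\#\{\alpha\in\Omega:\text{some }\alpha_k\text{ lies in }S\}\qquad\text{for all }S\subseteq[d].$$
Their Conjecture 27 asserts equality for $d\geq 3$. The choice $S=\{m+1,\dots,d\}$ bounds this maximum by $nrm+N-h_m$. We show that the best of these bounds is attained.

**Theorem 1.** *For all but finitely many pairs $(n,d)$ with $d\ge3$, and for every $r\ge1$,*
$$\dim\sigma_r(\mathcal M_{n,d})=\min_{0\le m\le d}\,(nrm+N-h_m)-1. \tag{1}$$
*For these pairs the conjecture holds, and $\sigma_r(\mathcal M_{n,d})=\mathbb P^{N-1}$ if and only if $r\ge\rho$.*

**Example 2** ($d=4$). For large $n$ and all $r$, the dimension equals
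$$\min\Big\{nr,\tbinom n4\Big\}+\min\Big\{nr,\,n\tbinom{n-1}2+\tbinom n2\Big\}+\min\{nr,n(n-1)\}+n-1.$$

Our proof does not determine the finite set of possible exceptions, so it stops short of the full conjecture.

The closest earlier lower bounds concern the moments indexed by the hypersimplex $\Omega_1$. For fixed $d$, its secant varieties have the expected dimension for $r\lesssim n^{\lfloor (d-1)/2\rfloor}$ by Zhang and Kileel [14], and for $r\lesssim n^{d-2}$ by [3, Theorem 30]. A theorem of Taveira Blomenhofer and Casarotti [4] extends this to all $r$ at distance at least $n$ from $\binom nd/n$. That theorem requires an irreducible group action on the ambient space, which $\mathcal M_{n,d}$ lacks. We use a version of its stationarity argument, and we close the remaining gaps by degenerations that produce many freely varying vectors.

Section 2 collects our linear algebra tools, and Section 3 studies the numbers $h_m$. Section 4 reduces Theorem 1 to a single truncation $\Omega_b$. That truncation is treated for growing $n$ in Section 5 and for fixed $n\ge4$ in Section 6. Section 7 handles $n=3$ using plane curves.

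## 2. Tangent Spaces

We call the elements of $\Omega$ *rows*. The *slice* $(k,i)$ is the set of rows with $\alpha_k=i$, and $\chi_{ki}$ is its indicator in the algebra $\mathbb C^\Omega$. These indicators span the space $E$ of *additive functions* $\sum_kf_k(\alpha_k)$. Those with $i\ge1$ suffice, since $\sum i\chi_{ki}=d$. The torus $\mathbb T=\exp E$ is dense in the cone over $\mathcal M_{n,d}$. By Terracini's Lemma,
$$\dim\sigma_r(\mathcal M_{n,d})+1=\dim(p_1E+\dots+p_rE)\qquad\text{for general }p_j\in\mathbb T .$$
For $i\ge1$, the vectors $p_j\chi_{ki}$ are the *columns of level $i$*. Only the lower bound in (1) needs proof, so we may replace subspaces by their limits. A coordinate subspace in a sum is accounted for by deleting its rows.

For $F\subseteq\Omega$ put $\operatorname{rk}F=\dim E|_F$, and let $T_k$ be the set of values of $\alpha_k$ on $F$. The tuples $f_k(i)=\kappa i+c_k$ with $\kappa d+\sum c_k=0$ give the zero function. Hence $\operatorname{rk}F\le\sum_k(|T_k|-1)$ if $|F|\ge2$. We call $F$ *rigid* if equality holds.

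Fix $Y\subseteq\Omega$ and finitely many irreducible $\mathbb T$-stable families of subspaces of $\mathbb C^Y$, with general members $W_i$. Let $U(\mathbf s)$ be the sum of $s_i$ general members of the $i$th family, over all $i$. For every $F\subseteq Y$, its dimension is at most
$$\Psi_{\mathbf s}(F)=|Y\setminus F|+\sum_is_i\dim W_i|_F.$$
This is the matroid union bound; compare [11]. If equality holds, then the restrictions of the summands to $F$ are independent. The function $\Psi_{\mathbf s}$ is submodular, so its minimizers are closed under unions and intersections.

The next lemma adapts the argument of [4], which builds on Ådlandsvik [1] and Nenashev [12].

**Lemma 3.** *For every $\mathbf s$ there is an integer $0\le u\le\sum_i\dim W_i$ such that $\dim U(\mathbf s+u\mathbf 1)=\min\Psi_{\mathbf s+u\mathbf 1}$.*

*Proof.* For new general members $W_i$, the numbers $\dim (W_i\cap U(\mathbf s+u\mathbf 1))$ are nondecreasing in $u$. For some $u$ in the stated range, none of them changes from $u$ to $u+1$. Put $U=U(\mathbf s+u\mathbf 1)$.

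Replacing one summand of $U$ by a new general one does not change $W_i\cap U$, because both intersections equal the one obtained by keeping both summands. Repeating this shows that $W_i\cap U$ lies in the intersection $A$ of all such sums of generic dimension. The space $A$ is $\mathbb T$-stable, so $A=\mathbb C^{Y\setminus F}$ for some $F$. Modulo $A$, a new general member of any family meets $U$ trivially. Hence the summands of $U$ are independent modulo $A$, and $\dim U=\Psi(F)$. ∎

We also use Rado's theorem on independent transversals [13], in the following form.

**Lemma 4.** *Given subspaces $U$ and $W_j^-\subseteq W_j^+$ for $j\in[M]$, and general vectors $x_j\in W_j^+$,*
$$\dim\Big(U+\sum_j(W_j^-+\mathbb Cx_j)\Big)=\min_{J\subseteq[M]}\Big\{\dim\Big(U+\sum_{j\in J}W^+_j+\sum_{j\notin J}W^-_j\Big)+M-|J|\Big\}.$$

The expression in braces is submodular in $J$. If it is invariant under a transitive group on $[M]$, then the minimum is attained at $\emptyset$ or at $[M]$.

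## 3. Counting Moments

For $n\le2$ we have $\mathcal M_{n,d}=\mathbb P^{N-1}$. If Theorem 1 fails, then it fails along a sequence of pairs of one of the following kinds:

- **(A)** $d\ge3$ is fixed and $n\to\infty$;
- **(B)** $n\to\infty$ and $d\to\infty$;
- **(C)** $n\ge4$ is fixed and $d\to\infty$;
- **(D)** $n=3$ and $d\to\infty$.

Asymptotic notation refers to this sequence, and $f\gg g$ means $g=o(f)$. We pass to subsequences and discard initial terms freely. Until Section 7 we assume (A), (B) or (C).

The $t$th *layer* is $\Omega_t\setminus\Omega_{t-1}$, and its size is $\ell_t$. An index $m\ge1$ is *critical* if $h_m\sim\rho nm$. Fix $a$ with $h_a=\rho na$. Since $\rho\ge N/(nd)$, we have $a=o(\rho)$. In case (B), $\rho$ exceeds every fixed power of $n+d$.

**Lemma 5.** *Let $T_k\subset\mathbb N$ have size $m_k+1$, and put $e=\min(d,\lfloor\sum m_k/2\rfloor)$. Then $|\Omega\cap\prod T_k|$ is at most the number of integer vectors in $\prod[0,m_k]$ with sum $e$. In particular, $|\Omega\cap T^n|\le h_m$ if $|T|=m+1$ and $m\ge2d/n$.*

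*Proof.* The order isomorphisms $T_k\to[0,m_k]$ send our set to an antichain in ranks at most $d$. A product of chains has a partition into symmetric chains [6]. Each of these that meets a rank at most $d$ also meets rank $e$. ∎

Let $\Pr$ denote the uniform distribution on $\Omega$. Put $\theta=d/(d+n)$ and $\pi_i=(1-\theta)\theta^i$.

**Lemma 6.** *In case (B) there is an integer $c\ge\max(1,d/n)$ with the following properties.*

1. *If $|T|=m+1\ge2$ and $|\Omega\cap T^n|\ge(1-o(1))\rho nm$, then $m\ge2d/n$ and $m$ is critical.*
2. *Either $c\to\infty$, and every critical $m$ satisfies $c\le m\sim c$ and $h_m\sim N$; or $c$ is constant, every critical $m$ is $c$ or $c+1$, and all but $o(N)$ rows contain each of the values $0,\dots,c$.*
3. *We have $N\pi_c\gg\rho$. For bounded $s$ and $x_1,\dots,x_s=O(c)$, the probability that $\alpha$ begins with $x_1,\dots,x_s$ and has all other entries at most $c$ is $\asymp\pi_{x_1}\cdots\pi_{x_s}$.*

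*Proof.* Define $L$ by $n\theta^L=1$. Then $(d/n)\log n\le L\le(1+d/n)\log n$, and $L\le2$ if $d\le\sqrt n$. Let $x=\sum x_k=O(L+1)$. In terms of falling factorials,
$$\Pr(\alpha_1=x_1,\dots,\alpha_s=x_s)=\frac{(d)_x(n-1)_s}{(d+n-1)_{x+s}}\sim\pi_{x_1}\cdots\pi_{x_s},\tag{2}$$
since $x/d$ and $x^2n/(d(d+n))$ tend to zero. Conditions $\alpha_l\ge t$ on further entries reduce to (2) by translation, and each contributes a factor $\theta^t$. The method of moments gives
$$h_m/N=\exp(-n\theta^{m+1})+o(1).\tag{3}$$
The same formula holds for the remaining entries after conditioning as in (2). In particular, $n\rho\gtrsim N/(L+1)$.

The distribution $\Pr$ is that of independent variables with law $\pi$, conditioned to have sum $d$. That event has probability $\gtrsim(1-\theta)/\sqrt n$ by Stirling's formula. The last variable is determined by the others, so
$$\Pr(T^n)\lesssim\sqrt n\,(1-\theta^{m+1})^{n-1}.$$
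Now $1-\theta^{m+1}\le(m+1)(\log n)/L$. If $m+1\le 3L/4$, then also $\theta^{m+1}\ge n^{-3/4}$, and so $\Pr(T^n)=o(m/L)$. Thus the hypothesis in part 1 forces $m+1>3L/4$. Hence $m\ge2d/n$, and Lemma 5 shows that $m$ is critical.

If $L\to\infty$, take $c=\lfloor L\rfloor$. Part 2 follows from (3) and the preceding estimate, as does $n\rho\sim N/L$. Moreover $n\pi_c\ge1-\theta\gg1/L$.

If $L$ is bounded, then $\theta\to0$. Choose a constant $c$ such that $n\theta^c\to\infty$ and $n\theta^{c+1}$ converges. Part 2 follows from (3) and a second moment estimate, and we have $n\pi_c\to\infty$.

In both cases $n\theta^{c+1}=O(1)$, so the conditional form of (3) completes part 3. ∎

For case (C), let $H(x)=\sum_s(-1)^s\binom ns(1-sx)_+^{n-1}$. This is the distribution function of the largest coordinate of a uniform point in the standard simplex. We have $h_m/N=H(m/d)+o(1)$.

**Lemma 7.** *In case (C), the function $H(x)/x$ has a unique maximizer $x^*$. It satisfies $2/n<x^*<3/4$, and $H''<0$ on $[x^*,1)$. An index $b$ is critical if and only if $b\sim x^*d$. For such $b$, all slices of $\Omega_b$ have size $\asymp d^{n-2}\asymp\rho$. Given $\xi<x^*$, there is $\varepsilon>0$ such that the slices $(k,i)$ with $i\le\xi d$ have size at least $(1+\varepsilon)\rho$.*

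*Proof.* Up to a constant, $H'(x)$ is the volume of the section $z_1=x$ of the convex part of the simplex where $z_1$ is largest. By Brunn's theorem, $(H')^{1/(n-2)}$ is concave on $[1/n,1]$. It vanishes at both ends. Hence $xH'-H$, whose derivative is $xH''$, first rises from $0$ and then strictly decreases to $-1$. Its unique interior zero is $x^*$.

At $x=3/4$ its value is $n(3n-2)4^{1-n}-1<0$. The volume $\eta^{n-1}H(x/\eta)$ of the section $\sum z_k=\eta$ of $[0,x]^n$ is largest at $\eta=nx/2$. Hence $xH'=(n-1)H>H$ at $x=2/n$. This locates $x^*$.

The slice $(k,i)$ of $\Omega_b$ has size $d^{n-2}(\psi(1-i/d)+o(1))$, where $\psi$ is the $(n-1)$-fold convolution of the indicator of $[0,x^*]$. This function is symmetric and strictly unimodal on its support. The equation $x^*H'(x^*)=H(x^*)$ says that $d^{n-2}\psi(1-x^*)\sim\rho$. The mirror image of $1-x^*$ is $nx^*-1>1$, and the claims follow. ∎

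**Proposition 8.** *If $m$ is critical, then $m\ge2d/n$, $m\asymp a$, and $\ell_{m+1}\ge\ell_{m+2}\ge\cdots$.*

*Proof.* In case (A) we have $\ell_t\asymp n^{d-t+1}$ and $m=1$. In the other cases only the monotonicity remains. Let $Q(x)=\binom{d-x+n-3}{n-3}$ for $x\le d$, and $Q(x)=0$ for $x>d$. Inclusion-exclusion gives
$$\ell_t-\ell_{t+1}=\sum_{s\ge1}(-1)^{s-1}\binom ns\sum_{0\le i,j<s}Q(st+i+j).$$

In case (C), this equals $Nd^{-2}(-H''(t/d)+o(1))$, which is positive for $m<t\le d/2$. For $t>d/2$, only the first term is present.

In case (B), we use that $Q$ is decreasing and log-concave. The ratio of the $s$th term to the first is at most $\frac{s^2}{s!}(nQ(t)/Q(0))^{s-1}$ in absolute value. So the first term dominates whenever $n\theta^t\to0$. By (3), the only other possibility is that $c$ is constant, $t=c+1$, and $n\theta^t$ has a positive limit. Then $\ell_t\asymp N$ and $\ell_{t+1}=o(N)$. ∎

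## 4. Layers

The columns of level $t$ vanish on $\Omega_{t-1}$, so the Jacobian is block triangular. We first determine the ranks of its upper diagonal blocks. Let $V_k$ be the set of rows in layer $t$ whose only entry equal to $t$ is $\alpha_k$.

**Proposition 9.** *Let $t$ exceed a critical index. Delete any $M'$ rows from each $V_k$, where $M'=0$ in case (A), $M'\le(n+d)^{O(1)}$ in case (B), and $M'=O(d)$ in case (C). For every $r$, the $nr$ columns of level $t$ have maximal rank on the remaining rows of layer $t$.*

*Proof.* If $t>d/2$, then the layer is the disjoint union of the $V_k$, and the claim says that general points of a nondegenerate variety have maximal span. So assume $2\le t\le d/2$. Let $\ell$ be the number of remaining rows. It suffices to treat $|r-\ell/n|<1$. We postpone the case $(d,t)=(4,2)$.

*Triangles.* A triangle in $V_l$ is a subset $\{\beta+e_{k},\beta+e_{k'},\beta+e_{k''}\}$, with *directions* $k,k',k''$. The restriction $p|_{V_l}$ can degenerate to the indicator of any triangle, or of any of its edges. Put $M=n(n+1)$. We claim that $V_l$ contains $M$ disjoint undeleted triangles, with $n+1$ of them assigned to each $k\ne l$ and having $k$ as a direction.

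Count the triangles with given directions, using $t-1\ge\max(1,2d/n)$. Their number is $\asymp n^{d-t-1}$ in case (A) and $\asymp d^{n-2}$ in case (C). In case (B) it exceeds every power of $n+d$. Indeed, it is at least $\binom{n-4}{d-t-1}$ if $d\le n/2$. Otherwise, a balanced vector has $\gtrsim n$ disjoint pairs of entries that can each be redistributed in at least two ways, and in $\gtrsim d/n$ ways.

A row lies in at most three triangles with given directions. So a greedy choice proves the claim unless $d-t=3$. In that case, split $[n]\setminus\{l\}$ into halves, and split each half into groups of three to five indices. Take the directions within a group, and let $\beta$ have two ones in the opposite half. Each group needs $O(n)$ of the $\asymp n^2$ available choices.

*Degeneration.* For each $k$, take $n+1$ pairs of points of the form $p$ and $p\exp(f(\alpha_k)+\epsilon e)$ with $e\in E$. Let their parameters $\mu_{1t},\dots,\mu_{nt}$ tend to zero, and then let $\epsilon\to0$. The level $t$ columns of such a pair tend to
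$$p\langle1,e\rangle|_{V_k}\oplus\bigoplus_{l\ne k}p\langle1,\exp f(\alpha_k)\rangle|_{V_l}.$$
Define $W^-$ by omitting $e$, and $W^+$ by letting $e$ range over a general plane in $E$. Degenerating to our triangles shows that the sum of the $M$ spaces $W^\pm$ has dimension $2M\pm(n+1)$ on each $V_l$. A general one-parameter subgroup of $\mathbb T$ moves this sum to a coordinate subspace, whose rows we delete.

Apply Lemma 3 to the other $r_0=r-2M$ points, noting that $r_0\geq n$. The vectors $(\chi_{kt}(\alpha))_k$ of the remaining rows form an $S_n$-invariant multiset of nonconstant $0/1$ vectors. Hence the largest minimizer of $\Psi$ is empty or has rank $n$. So, among any $n+1$ consecutive numbers of points, one gives maximal rank.

For $W^-$, at least $n(r_0+n)$ rows remain, so the $r_0$ points give independent columns. For $W^+$, at most $n(r_0-n)$ rows remain, so these columns span. Lemma 4 and the remark after it give rank $\min(nr,\ell)$.

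*The case $(d,t)=(4,2)$.* Here $r=\binom{n-1}2+s$, where $s$ is $(n-1)/2$ rounded up or down. The points $z_j=(\mu^{(j)}_{k1}\mu^{(j)}_{l1})_{k<l}$ span a subspace $R$ of codimension $\gamma=n-1-s$ in the edge space of $K_n$. This subspace is general by Bertini's theorem, since the $z_j$ lie on a projective variety of dimension $n-1>\gamma$.

Identify combinations of the columns with index $k$ with vectors $u_k\in R$. Those vanishing on $V_k$ form the $s$-dimensional space $R_k$ of vectors supported on the star at $k$. It remains to show that
$$\bigoplus R_k\to\mathbb C^{\binom n2},\qquad (u_k)\mapsto\big(g_l(u_k)+g_k(u_l)\big)_{k<l}\tag{4}$$
has maximal rank, where the general forms $g_l\in R^*$ are given by $g_l(z_j)=\mu^{(j)}_{l2}$.

Any $2\gamma$ of the $R_k$ are independent. Indeed, a relation among them is a skew-symmetric array $u$ on $K_{2\gamma}$ with $\sum_lq_{kl}u_{kl}=0$ for each $k$ and each of the $\gamma$ equations $q$ of $R$. Specializing these equations to the indicators of $\gamma$ paths that partition $K_{2\gamma}$ forces $u=0$.

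If $s\le(n-1)/2$, then the forms $g_l|_{R_k}$ with $k\ne l$ can therefore be chosen freely. Orient $K_n$ with all indegrees at least $s$. For each arc $l\to k$, take $g_l|_{R_k}$ general and $g_k|_{R_l}=0$. Then (4) is injective.

If $s=n/2$, set $u_n=0$. The coordinates $(k,n)$ of (4) cut each $R_k$ down to dimension $(n-2)/2$, and the same argument applies to $K_{n-1}$. So (4) has rank $(n-1)s=\binom n2$. ∎

The lower layers must be treated together. The next statement is proved in Sections 5 and 6.

**Proposition 10.** *Let $b$ be critical and $D=nb$. Suppose that $|r-\rho|<1$, that $h_b=rD+O(D)$, and that $\ell_b\ge nr$ unless $b=1$. Then $r$ general points give rank $\min(rD,h_b)$ on $\Omega_b$.*

Under these hypotheses, Proposition 8 implies
$$\ell_t\ge nr\qquad\text{whenever $m$ is critical and }m<t\le b.\tag{5}$$

*Proof of Theorem 1 in cases (A), (B), (C).* The choice of $a$ gives $\ell_a\ge n\rho\ge\ell_{a+1}$. Apply Proposition 10 with $b=a$ and $\lfloor\rho\rfloor$ points. Together with Proposition 9, it shows that for every $r\le\rho$ the rank on $\Omega$ is at least
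$$nra+\sum_{t>a}\min(nr,\ell_t).$$
By Proposition 8, this equals $nrm+N-h_m$ for some $m$.

For $r\ge\rho$ we must show that the rank is $N$, and we may take $r=\lceil\rho\rceil$. Let $b\le a$ be the largest index with $\ell_b\ge nr$, or $b=1$ if there is none. Then
$$nrb\ge h_b\ge h_a-nr(a-b)\ge nrb-na.$$
So $b$ is critical, and Proposition 10 gives rank $h_b$ on $\Omega_b$. Every higher layer has size at most $nr$, and Proposition 9 finishes the proof. ∎

## 5. Collisions

We prove Proposition 10 in cases (A) and (B). If $d=3$, then $b=1$. Squarefree cubics are the cubics singular at the $n$ coordinate points. For $n>5$, general double points in $\mathbb P^{n-1}$ impose the expected number of conditions on cubics, by Alexander and Hirschowitz [2]. Applying this to $n+r$ points settles $d=3$. From now on $d\ge4$, so $\rho\gg D^2$.

Three double points collide to a triple point in their plane with three tangent directions; see Galuppi [9] and the work of Evain and Ciliberto–Miranda cited there. We need the following version. Let $P=\langle v,w\rangle\subset E$ be a plane, and let the points $p$, $pe^{\epsilon v}$, $pe^{\epsilon w}$ collide. Since
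$$(2+z)-e^z(2-z)=z^3/6+\cdots,$$
the limit of the sum of their tangent spaces contains $p\,(E+PE+\langle v^3,w^3,(v-w)^3\rangle)$. As the basis of $P$ varies, the three cubes span a general hyperplane in $S^3P$. Thus we can produce the spaces in Lemma 4 for
$$W^+=p\,(E+PE+S^3P),\qquad W^-=p\,(E+PE+C),$$
where $C\subset S^3P$ is a general plane.

If $\operatorname{rk}F\ge3$, then $(E+PE)|_F$ has dimension at most $3\operatorname{rk}F-3$, so $\dim W^\pm|_F\le3\operatorname{rk}F\pm1$. We call $F$ *firm* if it is rigid and equality holds for general $W^+$. Equality then holds for $W^-$ too.

**Lemma 11.** *The set $G=\Omega_1$ is firm for $4\le d\le n-5$. So is any $S_n$-invariant $G\subseteq\Omega_c$ in which any two vectors of $[0,c]^8$ with equal sums can be completed by the same $n-8$ entries.*

*Proof.* Exchanging one unit between two entries shows that $G$ is rigid. Let $v$ count the nonzero entries among $\alpha_1,\alpha_2,\alpha_3$, and let $w$ count those among $\alpha_4,\alpha_5,\alpha_6$.

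Suppose $\sum f_k(\alpha_k)$ vanishes on the fiber of $(v,w)$ over $(1,1)$, $(2,1)$ or $(1,2)$. Exchanges show that the $f_k$ with $k>6$ are affine with a common slope, so we may assume that they vanish. Varying the first six entries then shows that the function lies in $\langle1,v,w\rangle$.

Now let $e_0+ve_1+we_2+q(v,w)$ vanish on $G$, where $e_i\in E$ and $q$ is a cubic form. The three points above are not collinear, so all $e_i$ lie in $\langle1,v,w\rangle$. The relation is thus a polynomial of degree at most three in $v,w$. It vanishes at all $(i,j)\in\mathbb N^2$ with $i+j\le3$, so it is the zero polynomial. Hence the relations form a space of dimension $9+4-10=3$, and $\dim W^+|_G=3\operatorname{rk}G+1$. ∎

**Lemma 12.** *Let $r_0\sim\rho$ and $0\le M_0=O(D^2)$. Suppose the largest minimizer $F\subseteq\Omega_b$ of*
$$\Psi(F)=|\Omega_b\setminus F|+r_0\operatorname{rk}F+M_0\dim W^\pm|_F$$
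*is nonempty. Then $F$ is firm, and there is a critical $m\le b$ with $\operatorname{rk}F=nm$ and $|F|\le h_m$.*

*Proof.* The set $F$ is $S_n$-invariant. If $b=1$, then $F=\Omega_1$ and Lemma 11 applies. So assume $b\ge2$, which puts us in case (B). The last term of $\Psi$ is then $O(D^3)=o(\rho)$. Comparison with $\emptyset$ gives $|F|\ge r_0\operatorname{rk}F$.

*Step 1: the set $A=\Omega_c\setminus F$ has size $o(N)$.* Join two values if they occur in a common row of $F$. If $\sum f_k(\alpha_k)$ vanishes on $F$, then transpositions show that each $f_k-f_l$ is constant on every connected component $T$. Hence $\operatorname{rk}F\ge(n-1)\sum_T(|T|-1)$. So some component $T$, of size $m+1\ge2$, supports at least $(1-o(1))\rho nm$ rows of $F$. By Lemma 6, $m$ is critical and this number is $\sim h_m$. If $c\to\infty$, then $|F|\sim N$. If $c$ is constant, then $[0,c]\subseteq T\subseteq[0,c+1]$, so $F$ contains almost all of $\Omega_m\supseteq\Omega_c$.

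*Step 2: $|A|=O(D^3)$.* Put $G=F\cap\Omega_c$. Call $g,g'\in[0,c-1]$ *adjacent* if $G$ contains two rows $(g+1,g',\gamma)$ and $(g,g'+1,\gamma)$. Give $g$ the weight $\pi_g$; the total weight is $1-o(1)$. Let $q$ be the number of $g$ whose neighbors carry at most half of the total weight.

Any two of the other elements have a common neighbor. So, if $\sum f_k(\alpha_k)$ vanishes on $G$, then $f_k(g+1)-f_k(g)$ is the same for all $k$ and all those $g$. This gives $\operatorname{rk}G\ge nc-nq$. Comparing $F$ with $F\cup\Omega_c$, we obtain
$$|A|\le r_0nq+O(D^3).\tag{6}$$

Let $\mathcal B$ be the set of nonadjacent pairs $(g,g')$ in which $g$ has a fixed parity. We choose the parity so that $\eta=\sum_{\mathcal B}\pi_{g+1}\pi_{g'}\gtrsim q\pi_c$. For $k\le n/2$, consider the event that $\alpha\in\Omega_c$ and $(\alpha_{2k-1}-1,\alpha_{2k})\in\mathcal B$. By Lemma 6, each event has probability $\asymp\eta$, and each intersection of two has probability $O(\eta^2)$. So their union has probability $\gtrsim\min(1,n\eta)$.

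Switch $(g+1,g')\leftrightarrow(g,g'+1)$ at the first pair of positions $(2k-1,2k)$ that has either form with $(g,g')\in\mathcal B$. This is an involution on a set containing that union, and each orbit meets $A$. Since $|A|=o(N)$, we conclude that $|A|\gtrsim nqN\pi_c$. As $N\pi_c\gg r_0$, the inequality (6) yields $|A|=O(D^3)$.

*Step 3: $F$ is firm.* Each vector in $[0,c]^8$ has $\gtrsim N\pi_c^8\ge N/(nd)^8$ completions in $\Omega_c$. This is more than $2|A|$, so $G$ is firm by Lemma 11. Every row has an entry at most $d/n\le c$, so the values of $F$ form a single component $T$.

Let $t\in T$ with $t>c$. Let $G_t$ consist of the rows with one entry $t$ and all others at most $c$. Then $|G_t|\asymp nN\pi_t\gtrsim\ell_b\ge nr$. An additive function vanishing on $F$ can be written with all $f_k$ zero on $[0,c]$. The $f_k$ then agree on $T$, so the function is constant on $G_t$. Hence $\operatorname{rk}(F\cup G_t)\le\operatorname{rk}F+1$, and minimality gives $|G_t\setminus F|=O(\rho)=o(|G_t|)$.

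By symmetry, each slice $(k,t)$ contains three rows of $F\cap G_t$. The functions $\chi_{kt},v\chi_{kt},w\chi_{kt}$ are independent on these rows for general $v,w\in E$. They vanish on $G$ and on the rows chosen for the other slices. So each slice adds one to the rank and three to $\dim W^+$, and $F$ is firm. The remaining claims follow from $|F|\ge r_0n(|T|-1)$ and Lemmas 5 and 6. ∎

*Proof of Proposition 10 in cases (A) and (B).* Let $M=100D^2$ triples of points collide. For $|u|\le4D+1$, let $U^\pm(u)$ be the sum on $\Omega_b$ of $r-3M+u$ general tangent spaces and $M+u$ general spaces $W^\pm$. By Lemma 4, it suffices to prove
$$\dim U^+(0)=h_b\qquad\text{and}\qquad\dim U^-(0)\ge rD-M.$$

In Lemma 12, the set $\Omega_m$ has at least as many rows as $F$, and its ranks are no larger. So it is a minimizer too, with the same ranks. Thus $\min\Psi$ is either $\Psi(\emptyset)=h_b$ or
$$\Psi(\Omega_m)=h_b-h_m+(r+4u)nm\pm(M+u)\qquad\text{with $m\le b$ critical}.\tag{7}$$

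For the plus sign, (7) exceeds $h_b$, because $h_m\le\rho nm$ and $|r+4u-\rho|\le21D$. Lemma 3, started at $u=-4D-1$, gives $\dim U^+(u)=h_b$ for some $u\le0$.

For the minus sign, $\Psi(\Omega_b)\le(r+4u)D-M-u<h_b$. Lemma 3 gives some $u\ge0$ for which $\dim U^-(u)$ equals (7). The summands are then independent on $\Omega_m$, so $\dim U^-(0)|_{\Omega_m}=rnm-M$.

It remains to gain $nr$ on each layer $t$ with $m<t\le b$. Such layers occur only in case (B), where $b=o(d)$. Each $W^-$ contains the spaces $p\chi_{kt}\langle1,v,w\rangle$. As in the proof of Proposition 9, these degenerate to the coordinate spaces of $M$ disjoint triangles in each $V_k$. Now apply that proposition with $M'=3M$, using (5). ∎

## 6. Toric Degenerations

We turn to Proposition 10 in case (C). Here $D\asymp d$ and $r\asymp d^{n-2}$, so for $n=4$ there are too few points for the argument above. We shall instead extract $\asymp d$ free vectors from a single point. We begin with a rigidity lemma, whose proof follows the self-correction idea of Blum, Luby and Rubinfeld [5]. Note that two distinct slices share $O(d^{n-3})$ rows.

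**Lemma 13.** *Let $Y=\Omega\cap\prod I_k$, where the $I_k$ are intervals of length $\asymp d$ and every slice $(k,i)$ with $i\in I_k$ has $\gtrsim d^{n-2}$ rows in $Y$. Let $F\subseteq Y$ satisfy $|Y\setminus F|=o(d^{n-1})$. If each slice that meets $F$ has $\gtrsim d^{n-2}$ rows in $F$, then $F$ is rigid.*

*Proof.* Let $\sum f_k(\alpha_k)$ vanish on $F$, with $f_k$ defined on $I_k$. Fix a small $\varepsilon>0$. For $0\le s\le\varepsilon d$, consider the vectors $\gamma$ with $\gamma+se_k\in Y$ for all $k$. They are the lattice points of a convex polytope whose slices still have size $\gtrsim d^{n-2}$. For all but $o(d^{n-1})$ of them, the $n$ rows $\gamma+se_k$ lie in $F$. The $n$ numbers $f_k(\gamma_k+s)-f_k(\gamma_k)$ are then equal.

On a cube of side $\asymp d$ in the first $n-1$ coordinates, a function of $\gamma_1$ that agrees almost everywhere with a function of $\gamma_2$ is constant almost everywhere. Chains of overlapping cubes exhaust the polytope. So there is a number $\kappa(s)$ with $f_k(i+s)-f_k(i)=\kappa(s)$ for all $k$ and all but $o(d)$ admissible $i$, uniformly in $s$.

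It follows that $\kappa(s+1)=\kappa(s)+\kappa(1)$. After subtracting a trivial solution, we may assume $\kappa=0$. Then $f_k(i)=f_k(i')$ for all but $o(d^2)$ pairs at distance at most $\varepsilon d$. Hence $f_k$ equals a constant $c_k$ outside $o(d)$ exceptional values, and $\sum c_k=0$. Each slice $(k,i)$ that meets $F$ has a row in $F$ with no exceptional value among its other entries. So $f_k(i)=c_k$. ∎

Fix $\xi$ with $2/n<\xi<x^*$, and put $x=\lfloor\xi d\rfloor$.

**Lemma 14.** *Let $M=O(d)$, and let $B\subset\Omega_b$ have $o(d^{n-2})$ rows in each slice. Suppose that each slice $(k,i)$ with $x<i\le b$ contains exactly $M$ rows of $B$, whose other entries are at most $x$. Let $s\sim\rho$ with $s\le r-M$. Then, on $Y=\Omega_b\setminus B$, either $s$ general points give rank $sD$, or $s+D$ general points give rank $|Y|$.*

*Proof.* By Lemma 3, some number $s'\in[s,s+D]$ of points gives rank $\min\Psi$, where $\Psi(F)=|Y\setminus F|+s'\operatorname{rk}F$. We are done if $\emptyset$ is a minimizer. Otherwise let $F$ be any minimizer, with value sets $T_k$. Removing a slice that meets $F$ lowers the rank. So each such slice has at least $s'$ rows in $F$, and $|T_k|\gtrsim d$.

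*Step 1: $\operatorname{rk}F=\sum|T_k|-o(d)$.* Each slice that meets $F$ contains $\gtrsim d$ rows of $F$, no two of which share another slice. Select slices independently with a fixed probability $\varepsilon$. With probability $1-o(1)$, every slice that meets $F$ has a row in $F$ whose other slices are all selected. A solution of $\sum f_k(\alpha_k)=0$ on $F$ is then determined by $O(\varepsilon d)$ of its values. Since $\varepsilon$ is arbitrary, the claim follows.

*Step 2: $F$ is rigid and $|T_k|\sim b$.* Let $|T_k|/d\to y_k\in(0,x^*]$, and put $\kappa=H(x^*)/x^*$. We combine $|F|\ge s'\operatorname{rk}F$ with Lemma 5. For some $\eta\le1$, this gives
$$\varphi(y):=\frac\kappa n\sum_k y_k-\operatorname{vol}\Big\{0\le z\le y:\sum z_k=\eta\Big\}\le0,$$
where the standard simplex has volume one. The function $\varphi$ is symmetric and submodular on $[0,1]^n$. So the meet of the permutations of a minimizer is a diagonal minimizer. On the diagonal,
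$$\varphi(u,\dots,u)=\kappa u-\eta^{n-1}H(u/\eta)\ge\kappa u(1-\eta^{n-2})\ge0,$$
and the value zero forces $u=0$ or $u=x^*$. Hence $y$ is a minimizer and $\min y_k=x^*$. Therefore $|T_k|\sim b$ and $|F|\sim h_b$. Lemmas 7 and 13 show that $F$ is rigid.

*Step 3: reduction to $\Omega_m$.* Rigidity and minimality give $F=Y\cap\prod T_k$. Each $T_k$ contains $[0,x]$. Otherwise, by Lemma 7, adding a missing value would add more than $s'$ rows and raise the rank by one. For arbitrary sets $[0,x]\subseteq T'_k\subseteq[0,b]$, our hypothesis on $B$ gives
$$\Psi\Big(Y\cap\prod T'_k\Big)\le\text{const}+(s'+M)\sum|T'_k|-\Big|\Omega\cap\prod T'_k\Big|,$$
with equality for $T'=T$. The right side is symmetric and submodular, so it has a minimizer with all $T'_k$ equal. By Lemma 5 we may take $T'_k=[0,m]$.

Thus $Y\cap\Omega_m$ minimizes $\Psi$ and has rank $nm$. By Step 2, $m$ is critical. The columns of levels at most $m$ are independent on this set. The higher columns of $s$ points are independent on their layers, by (5) and Proposition 9. ∎

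The next construction uses weights in the spirit of Draisma's tropical method [8]. We degenerate one point at a time and keep some ties on purpose.

**Lemma 15.** *For some $M=O(d)$, the sum of $M$ tangent spaces on $\Omega_b$ degenerates to a space containing $\mathbb C^B$ and independently chosen general vectors in $\mathbb C^{\Pi_1},\dots,\mathbb C^{\Pi_\nu}$. Here the $\Pi_j$ are disjoint pairs of rows outside $B$, with $\nu\ge4D^2$ and $|B|+\nu=MD$. The union of $B$ with any collection of these pairs satisfies the hypotheses of Lemma 14.*

*Proof.* By Lemma 7, we can fix $\zeta$ with $1/n<\zeta<\min(2/n,1-x^*)$. Put $y=\lfloor d/n\rfloor$ and $i_0=d-(n-1)y$. The *central* slices are $(1,i)$ for $\zeta d\le i\le x$, and $(k,i)$ for $k\ge2$ and $i\le y$. Our inequalities for $\zeta$ and $\xi$ imply:

$(\ast)$ If $k\ge2$ or $i\ge\zeta d$, then the slice $(k,i)$ of $\Omega_b$ has $\gtrsim d^{n-2}$ rows whose other slices are central.

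Give the $M$ points distinct vectors $(\delta_2,\dots,\delta_n)$ of even integers of size $O(\sqrt d)$ with sum zero. This is possible since $n\ge4$. We treat the points in turn, deleting the set $B$ built so far. We maintain two conditions: every slice has $O(d^{5/3})$ rows in $B$, and every noncentral slice $(1,i)$ has at most $M$.

A central slice is *heavy* if it has more than $d^{3/2}$ rows in $B$, and *light* otherwise. There are $O(\sqrt d)$ heavy slices, since $|B|=O(d^2)$. Fix $0=\eta_2=\eta_3<\eta_4<\dots<\eta_n<1$. For the current point, assign weights as follows:

- light slices have weight zero;
- a slice $(k,i)$ with $k\ge2$ and $i>y$ has weight $\sum_{y<u\le i}(u-\delta_k+\eta_k)$;
- all other slices have a very large weight.

The weight of a row is the sum of the weights of its slices. Under the corresponding one-parameter subgroup, $p\chi_{ki}$ tends, up to scale, to the restriction of $p$ to the undeleted rows of least weight in the slice $(k,i)$. There are four kinds of slices.

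(a) The light slices together give $pE|_G$, where $G$ consists of the undeleted rows with all slices light. This set is rigid by $(\ast)$ and Lemma 13. So the dimension is the number of light slices minus $n$.

(b) Let $(k,i)$ be another slice with $k\ge2$ or $i\ge i_0+d^{2/3}$. Its limit is supported on rows whose other slices are light, provided that such an undeleted row exists. Existence follows from $(\ast)$, except when $k=1$ and $i=i_0+z<\zeta d$. In that case $\asymp z^{n-2}\geq d^{4/3}$ rows have their other slices central. Only $O(\sqrt d\,z^{n-3}+M)$ of them are deleted or lie in a heavy slice.

(c) For a slice $(1,i)$ with $i\le i_0-d^{2/3}$, write $d-i=(n-1)u+j$ with $0\le j<n-1$. By convexity, the rows of least weight have $\alpha_k=u+\delta_k$, increased by one for $j$ indices with the smallest $\eta_k$. There are two such rows if $j=1$, and one otherwise. They differ from the rows used by the other points, by the choice of $\delta$.

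(d) A slice $(1,i)$ with $|i-i_0|<d^{2/3}$ has an undeleted row in no heavy slice with all $\alpha_k\le y+2d^{2/3}$ for $k\ge2$, by the count in (b). The positive increments of our weights are $\asymp d$. So the rows of least weight have $\alpha_k\le y+O(d^{2/3})$ for $k\ge2$.

These pieces have disjoint supports, and their dimensions add up to $n(b+1)-n=D$.

Keep the pairs from (c) with $j=1$ and $i\le d/(2n)$. There are $\asymp d$ of them. The ratio of the two entries of $p$ on such a pair is
$$\frac{\mu_{2,u+\delta_2+1}}{\mu_{2,u+\delta_2}}\cdot\frac{\mu_{3,u+\delta_3}}{\mu_{3,u+\delta_3+1}}.$$
Use the consecutive ratios $\mu_{k,i+1}/\mu_{k,i}$ as parameters. The first factor above affects no other piece, except by scaling. So we may keep the vectors on our pairs general while a general one-parameter subgroup in the remaining parameters moves all other pieces to coordinate subspaces. Add their rows to $B$.

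We check the maintained conditions. A noncentral slice $(1,i)$ receives at most one row per point. A central slice has at most $d^{3/2}+D$ rows when it becomes heavy, and then receives one per point. Any other slice receives $O(d^{2/3})$ rows per point, including those in pairs. Finally, entries above $x$ occur only in the pieces (b), once for each such slice, and the other entries of those rows are at most $x$. A sufficiently large multiple $M$ of $d$ gives $\nu\ge4D^2$. ∎

*Proof of Proposition 10 in case (C).* Apply Lemma 15 and put $s=r-M$. For $J\subseteq[\nu]$, let $Y_J$ be obtained from $\Omega_b$ by deleting $B$ and the pairs indexed by $J$. Let $R_J$ be the rank of $s$ general points on $Y_J$. By Lemma 4, the rank we seek is at least
$$\min_J\,(MD+R_J+|J|).$$
If $R_J=sD$, this term is at least $rD$. Otherwise Lemma 14 gives $R_J\ge|Y_J|-D^2$, where $|Y_J|=h_b-MD+\nu-2|J|$. The term is then at least $h_b$, provided that $|J|\le\nu-D^2$.

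If $|J|>\nu-D^2$, then $|Y_J|\le sD-2D^2+O(D)<(s-D)D$. Lemma 14, applied to $s-D$, now gives $R_J=|Y_J|$. So the term equals $h_b+\nu-|J|\ge h_b$. ∎

## 7. Plane Curves

For $n=3$ the number of points is too small for Lemma 3 to be useful. We specialize to lines in the plane and then separate them at their intersection points. This resembles the degenerations of Hartshorne and Hirschowitz [10].

We need a packing statement. Chen, Fu, Wang and Zhou [7] proved that $\{1,\dots,k\}$ can be partitioned into sets with any prescribed positive sums totalling $\binom{k+1}2$, provided that at most one of these sums is less than $k$.

**Lemma 16.** *Suppose $k\to\infty$ and $\binom{K+1}2=6\binom{k+1}2+O(k)$. Then the items in six copies of $\{1,\dots,k\}$ can be placed in bins of sizes $1,\dots,K$, with each bin reserved for one copy, so that five copies fill their bins exactly. The sixth copy either overfills no bin or underfills no bin.*

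*Proof.* One copy fills the bins $1,\dots,k$. Split the other bins into residue classes modulo $5$. Each class has sum $\binom{k+1}2+O(k)$. Since $K\sim\sqrt6\,k$, a swap between the classes $i\ne0$ and $0$ can change the sum of class $i$ by any number in $[-k,k]$ congruent to $-i$, in $\asymp k$ ways. So a bounded number of disjoint swaps makes four of the sums equal to $\binom{k+1}2$. Apply [7] to these four classes.

For the last class, reach this sum either by enlarging one bin, or by discarding some bins and shrinking one. Then apply [7] again. ∎

*Proof of Theorem 1 in case (D).* View $\mathbb C^\Omega$ as the dual of the space of ternary forms of degree $d$. Let $p_j$ be evaluation at a general point $(a_j,b_j,1)$. Then $p_jE$ is spanned by the evaluations along the three lines joining this point to the coordinate points. Let $\Phi$ be the product of all $3r$ lines. The annihilator of $\sum p_jE$ consists of the forms $\Phi G$ with $\deg G=K-1$, where $K=d-3r+1$. We are done if $K\le0$.

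We shall find $3r(r-1)$ further functionals in a limit space that have maximal rank on these forms. This suffices, since
$$N-\binom{K+1}2+3r(r-1)=3rd-3\binom r2=3rm+N-h_m\qquad\text{for }m=d-r.$$
Among the values of $r$ with $3r(r-1)>\binom{K+1}2$, we need only treat the smallest.

*The functionals.* For $i\ne j$, evaluation at $(a_i,b_j,1)$ is a vector $q\in p_iE\cap p_jE$. Deform each $p_j$ to $p_j\exp(\epsilon e_j)$ with $e_j\in E$. The limit of the sum of tangent spaces then contains $q(e_j-e_i)$.

Two of the three lines joining this point to the coordinate points divide $\Phi$. So only the summand $f_j(\alpha_3)$ of $e_j$ matters. Scaling the $f_j$ by increasing orders of magnitude replaces $f_j-f_i$ by $f_j$ for $i<j$. Write $(\cdot)_c$ for the coefficient of $z^c$ in a form in $x,y,z$. For each $i<j$ we obtain the pair of functionals
$$\sum_cf_j(c)\,(\Phi G)_c(a_i,b_j)\qquad\text{and}\qquad\sum_cf_j(c)\,(\Phi G)_c(a_j,b_i).\tag{8}$$
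The variables $x$ and $y$ give analogous pairs, using the other two summands of $e_j$.

*A square submatrix.* Pack six copies of $\{1,\dots,r-1\}$ by Lemma 16. If there is much spare room, pack for the largest $k$ with $6\binom{k+1}2\le\binom{K+1}2$ and discard the items above $r-1$. Assign two copies, with their bins, to each variable.

The monomials of $G$ form a triangle with side $K$. For $s=K,\dots,1$, remove from the remaining triangle the side on which the variable assigned to bin $s$ has the least exponent. Identify the bin with these $s$ monomials. For the variable $z$, the two items $j-1$ lie in bins with distinct exponents $c_j\ne c'_j$.

In an underfilled bin, keep only as many consecutive monomials as its load. In an overfilled bin, reduce the items until they fit. If the item in bin $c'_j$ is reduced to $k_j$, discard one functional from $j-1-k_j$ of the pairs (8). Otherwise put $k_j=j-1$. Only one of the six copies is ever reduced. We now have a square matrix of the largest possible size.

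*Its determinant.* Take the coefficient of $\prod_jf_j(c_j)^{j-1}f_j(c_j')^{k_j}$ times the analogous monomials for $x$ and $y$. It is a sum of determinants, in each of which every bin receives as many functionals as it has monomials. These are block triangular. Indeed, if $G$ is supported on the bin with exponent $c$ and the bins removed after it, then $(\Phi G)_c=\Phi(x,y,0)\,G_c$.

So our coefficient is a product of three factors, one for each variable. It suffices to show that the factor for $z$ is nonzero. We may divide out the generically nonzero numbers $\Phi(a_i,b_j,0)$, which replaces $(\Phi G)_c$ by $G_c$.

Now set $b_i=1/a_i$. Since $c_j\ne c_j'$, each complete pair (8) becomes an invertible combination of
$$f_j(c_j)\,G_{c_j}(a_ia_j,1)\qquad\text{and}\qquad f_j(c'_j)\,G_{c'_j}(a_ia_j,1).$$
In our coefficient, the single functionals must all go to the bin $c_j$. The factor is thus a nonzero multiple of a product of Vandermonde determinants in the distinct numbers $a_ia_j$. It is nonzero, and Theorem 1 is proved. ∎

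We know of no pair $(n,d)$ with $d\ge3$ for which (1) fails, and [3] reports that its conjecture was verified in many cases. Can the estimates above be made explicit, and sharp enough for a computation to cover the remaining pairs?
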